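\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\Large Mutation, Selection, and Sequential Rationality\\ in Large Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mutation and selection in large populations lead to backward induction in generic games of perfect information, and Hart (2002) conjectured that evolutionarily stable equilibria are subgame perfect in general extensive forms. We settle this question for three notions of stability. When the number of mutations per generation stays bounded away from zero, a profile that has limiting probability one is subgame perfect. If individuals can adopt a better action without seeing it used, so is every profile with positive limiting probability. If in addition the number of mutations per generation diverges, these profiles are \emph{sequential equilibria}, even though individuals hold no beliefs about unreached information sets. However, subgame perfection can fail for positive-probability profiles when selection works by imitation, and for profiles that are only in the support of the limit distribution. It can also fail for probability-one profiles when mutations are rarer, in contrast to the case of perfect information.
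\end{abstract}

\noindent\textbf{Keywords:} evolutionary dynamics, stochastic stability, subgame perfection, sequential equilibrium

\section{Introduction}

The evolutionary approach to equilibrium refinement asks whether mutation and myopic selection can discipline behavior off the path of play. For generic games of perfect information they can. Hart (2002) assigns a population of $m$ individuals to each node. He shows that play concentrates on the backward induction profile as the mutation rate $\mu$ vanishes and $m$ grows, provided $\mu m$ stays bounded away from zero. Gorodeisky (2006) removes this proviso. Hart conjectured that in general extensive forms every evolutionarily stable Nash equilibrium is subgame perfect, and that the converse fails because evolution may favor finer refinements.\footnote{We paraphrase the conjecture, which is among the extensions that close Hart's paper, and his conditions on the dynamics from memory. Since the exact meaning of ``stable'' matters, we treat three readings of it. Everything we use is defined below, and no proof relies on results from that paper.} In this paper, we determine in which senses the conjecture is true, and show that with many mutations per generation the conclusion strengthens to the sequential equilibrium of Kreps and Wilson (1982).

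Imperfect information creates two difficulties. First, there need not be a last mover from whom an induction can start, and play in a subgame can cycle. Second, the best action at an off-path information set depends on the relative numbers of the mutants who reach it. These ratios need not settle down even when the population shares do. A population might therefore be held at an average of best replies to different beliefs, and such an average need not be a best reply to any belief.

Our main result shows that this averaging cannot occur when better actions are adopted at a rate bounded away from zero. A rare action can spread very quickly relative to its current share, but it can disappear only as its users revise. In the long run gains and losses balance, so the \emph{logarithm} of each share has bounded expected variation per generation, however small the share is. Off-path beliefs thus move no faster on average than behavior does, and they cannot oscillate quickly enough to hold behavior in place. The argument covers all finite games with perfect recall and needs no genericity assumption. It applies to invariant distributions, and also to time averages from any initial state over a number of generations that is large compared with $\log m$.

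We also show where the conjecture fails. A cycle in an off-path subgame can deter entry that subgame perfection requires. Under imitation this cycle slows down so much that Nash equilibria that are not subgame perfect keep positive probability. And Gorodeisky's theorem does not extend to imperfect information: if $\mu m$ vanishes at any polynomial rate, there is a game where play concentrates on a profile that is not subgame perfect.

The closest earlier results on subgame perfection concern perfect information. Wexler (2005) allows multiple backward induction equilibria. Kuzmics (2004) obtains a large-population backward induction theorem for the model of N\"oldeke and Samuelson (1993). Xu (2013) shows that other equilibria can survive when one population acts at several nodes on a path.\footnote{Kuzmics (2011) studies the elimination of weakly dominated strategies in large populations. Fudenberg and He (2026) obtain subgame-perfect outcomes from Bayesian learning in a class of perfect-information games.} Hendon, Jacobsen, and Sloth (1996a) and Groes, Jacobsen, and Sloth (1999) show that convergence points of certain belief-based learning processes are sequential equilibria. In our model individuals compare only current population payoffs, and we do not assume that play converges.

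\section{Informal Overview of the Evolutionary Model}

Each information set of a finite game is played by its own population of $m$ individuals, and each individual uses a pure action. The shares of the actions form a behavior strategy profile. One action is \emph{better} than another if it has a strictly higher expected payoff against this profile. At an information set that is reached with probability zero, no action is better than any other.

Section \ref{sec:model} describes a general class of dynamics, and our examples use two members of it. In both, every period one individual is drawn uniformly from each population, independently across populations. With probability $\mu$ they mutate to a uniformly chosen action. With a fixed probability $\sigma\in(0,1)$ they undergo selection, and otherwise they keep their action. Under the \emph{basic rule}, selection moves them to a uniformly chosen better action, if there is one. Under the \emph{imitation rule}, they sample a uniformly chosen member of their population and copy that action if it is better. The basic rule is an instance of \emph{direct} selection, where better actions can be adopted even if no one uses them.

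A generation consists of $m$ periods. We study the limit $\nu$ of the long-run distribution of play as $\mu\to0$ and $m\to\infty$. Mutations are \emph{frequent} if $\liminf\mu m>0$, which is Hart's assumption, and \emph{abundant} if $\mu m\to\infty$. A profile is \emph{selected} if $\nu$ gives it probability one, \emph{stable} if $\nu$ gives it positive probability, and \emph{weakly stable} if it is in the support of $\nu$. These notions coincide in Hart's theorem but not in general. With frequent mutations, the answer to whether such a Nash equilibrium must be subgame perfect is as follows.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Direct selection & General selection\\
\hline\hline
Selected & Yes (Proposition \ref{prop:spe}) & Yes (Proposition \ref{prop:spe})\\
\hline
Stable & Yes (Proposition \ref{prop:spe}) & No (Claim \ref{claim:cycle})\\
\hline
Weakly stable & No (Claim \ref{claim:cycle}) & No (Claim \ref{claim:cycle})\\
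\hline
\end{tabular}
\end{center}

\section{Examples}

\subsection{Fluctuating Beliefs Do Not Support Average Behavior}\label{sec:average}

P1 chooses \textbf{Out}, \textbf{Up}, or \textbf{Down}. After \textbf{Up} or \textbf{Down}, P2 chooses \textbf{L}, \textbf{M}, or \textbf{R} without seeing which was played. The payoffs are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{L} & \textbf{M} & \textbf{R}\\
\hline\hline
\textbf{Out} & $0,0$ & $0,0$ & $0,0$\\
\hline
\textbf{Up} & $-3,3$ & $1,2$ & $1,0$\\
\hline
\textbf{Down} & $1,0$ & $1,2$ & $-3,3$\\
\hline
\end{tabular}
\end{center}
The profile $(\textbf{Out},\frac12\textbf{L}+\frac12\textbf{R})$ is subgame perfect. It might seem that evolution could sustain it, with the few entrants alternating between mostly \textbf{Up} and mostly \textbf{Down}. Our class of dynamics lets the switching probabilities depend on the state in an arbitrary way, within fixed bounds, so it leaves much room to arrange such an alternation.

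\begin{claim}\label{claim:average}
With direct selection and abundant mutations, no stable profile of this game gives positive probability to \textbf{Out}.
\end{claim}

This follows from Proposition \ref{prop:seq} below. P2 is indifferent between \textbf{L} and \textbf{R} only at belief $1/2$, where \textbf{M} is strictly better than both. So in a sequential equilibrium P2 omits either \textbf{L} or \textbf{R}, and P1 can obtain $1$ by entering.

\subsection{Failures of Subgame Perfection}

\subsubsection{Cycles Off the Path of Play}\label{sec:cycle}

P0 chooses \textbf{Out}, which gives everyone $0$, or \textbf{In}. After \textbf{In}, players $1$, $2$, and $3$ simultaneously choose $+$ or $-$. Player $i$ gets $1$ if their action differs from that of player $i+1$ (modulo $3$), and $0$ otherwise. P0 gets $7$ if all three actions agree and $-2$ otherwise.

The subgame is a relabeling of the three-player matching pennies game of Jordan (1993). In its unique Nash equilibrium all players randomize equally, which gives P0 a payoff of $1/4$. So P0 plays \textbf{In} in the unique subgame-perfect equilibrium.

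Let $w_i$ be the share of $+$ minus the share of $-$ in population $i$, and let $\lambda=(\sqrt5-1)/2$. Let $\Gamma$ be the closed polygon whose six successive vertices are obtained from $(\lambda,0,-\lambda^2)$ by iterating $(w_1,w_2,w_3)\mapsto(-w_2,-w_3,-w_1)$.

\begin{claim}\label{claim:cycle}
Let $\nu$ be any limit of invariant distributions for this game with frequent mutations.
\begin{enumerate}
\item[(a)] Under the basic rule, the support of $\nu$ is $\{\textbf{Out}\}\times\Gamma$.
\item[(b)] Under the imitation rule, $\nu$ gives probability $1/6$ to each of the six pure profiles where P0 plays \textbf{Out} and the other three actions do not all agree.
\end{enumerate}
All of these profiles are Nash equilibria, and none has the subgame-perfect outcome.
\end{claim}

Mutant entrants expose the subgame to selection, but selection produces a cycle along which entry is unprofitable. Under imitation the cycle lingers near pure profiles, because a better action that starts out rare takes many generations to become common. The deterministic cycles in Jordan's game are well known (Gaunersdorfer and Hofbauer (1995)). The work in Appendix \ref{app:cycle} is to show that the invariant distributions avoid the mixed equilibrium at all relative rates with frequent mutations, even though the subgame may be reached only intermittently.

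\subsubsection{Too Few Mutants to Reach a Subgame}

Each of $k$ gatekeepers simultaneously chooses \textbf{Out}, which pays them $0$, or \textbf{In}, which pays them $-1$. If they all choose \textbf{In}, a last player chooses between \textbf{Good}, which pays that player $1$, and \textbf{Bad}, which pays $0$. Otherwise the last player gets $0$. Subgame perfection requires \textbf{Good}.

\begin{claim}\label{claim:gates}
Fix $\theta>0$ and $k>1+1/\theta$. Under the basic rule, if $m\to\infty$ and $\mu\le m^{-1-\theta}$, the invariant distributions select $(\textbf{Out},\dots,\textbf{Out},\frac12\textbf{Good}+\frac12\textbf{Bad})$.
\end{claim}

The last population faces selection only when all of the other populations contain mutants at once, and this happens too seldom to offset its own mutations.\footnote{Clark, Fudenberg, and He (2022) use the rarity of simultaneous deviations in a Bayesian learning model, where it leaves a third player with too little data to correct their prior.} The proof is in Appendix \ref{app:gates}.

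\section{The Evolutionary Model}\label{sec:model}

Fix a finite extensive-form game with perfect recall in which all moves of Nature have positive probability. Information set $h$ has action set $A_h$. These sets are disjoint, and $A$ is their union. Let $X=\times_h\Delta(A_h)$, with the sup norm. For $U\subseteq A_h$ and $y\in X$, write $y_U=\sum_{a\in U}y_a$. Let $u_h(y)$ be the expected payoff of the player who moves at $h$, and let $r_h(y)$ be the probability that $h$ is reached.

A belief system $p$ gives a distribution over the nodes of each information set. Write $v_h(a|y,p)$ for the expected payoff from playing $a$ at $h$ under belief $p$ when later play follows $y$. Let $p^y$ denote the Bayesian beliefs wherever $r_h(y)>0$. For $a,b\in A_h$,
\begin{equation}\label{eq:conditional}
u_h(b,y_{-h})-u_h(a,y_{-h})=r_h(y)\,\big[v_h(b|y,p^y)-v_h(a|y,p^y)\big],
\end{equation}
where the right side is $0$ if $r_h(y)=0$. Action $b$ is \emph{better} than $a$ at $y$ if this difference is strictly positive.

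An assessment $(x,p)$ is \emph{consistent} if it is a limit of assessments $(y,p^y)$ with $y$ completely mixed. Profile $x$ is a \emph{sequential equilibrium} if there is a consistent $(x,p)$ such that, at each $h$, $x$ uses only maximizers of $v_h(\cdot|x,p)$. Because each information set has its own population, we define Nash and subgame-perfect equilibrium by treating each information set as a separate player.\footnote{This is Hart's ``gene-normal form.'' The convention makes no difference for sequential equilibrium: with perfect recall, a consistent assessment that admits no profitable one-shot deviation is sequentially rational (Hendon, Jacobsen, and Sloth (1996b)).}

A \emph{state} $\omega$ assigns an action in $A_h$ to each of the $m\ge3$ members of each population $h$. Let $N_a$ be the number who use $a$, and let $y_a=N_a/m$. Action $a$ is \emph{present} if $N_a\ge1$. The state follows a Markov chain. Given the current state, the populations move independently, and at most one individual in each of them changes action. For distinct $a,b\in A_h$, let $q_{ab}(\omega)$ be the probability that some individual switches from $a$ to $b$.

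\begin{definition}
The chain is \textbf{admissible} with mutation rate $\mu\in(0,1)$ and constant $K\ge1$ if, at every state and for all distinct $a,b\in A_h$,
\begin{enumerate}
\item $\mu y_a/K\le q_{ab}\le Ky_a$,
\item $q_{ab}\le K\mu y_a$ if $b$ is not better than $a$, and
\item $q_{ab}\ge y_ay_b/K$ if $b$ is better than $a$.
\end{enumerate}
Selection is \textbf{direct} if moreover $q_{ab}\ge y_a/K$ whenever $b$ is better than $a$.
\end{definition}

The basic and imitation rules are admissible with a constant that does not depend on $m$ or on $\mu\le1-\sigma$, and the basic rule is direct.

A \emph{long-run distribution} $\pi$ with horizon $T$ is the average of the laws of the state in periods $0,\dots,T-1$, from any initial distribution. We count invariant distributions as long-run distributions with $T=\infty$. If the chain is restarted with $\omega_0\sim\pi$, a telescoping sum shows that for every function $f$ and every $s\ge0$,
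\begin{equation}\label{eq:balance}
\big|\E f(\omega_s)-\E f(\omega_0)\big|\le\frac{s}{T}\,(\max f-\min f).
\end{equation}

\begin{definition}
Consider admissible chains with a common constant $K$ and long-run distributions $\pi_n$, where $\mu_n\to0$, $m_n\to\infty$, and $T_n/(m_n\log m_n)\to\infty$. If the law of $y$ under $\pi_n$ converges weakly to $\nu$, then $\nu$ is a \textbf{limit distribution}. Profile $x$ is \textbf{selected} if $\nu(\{x\})=1$, \textbf{stable} if $\nu(\{x\})>0$, and \textbf{weakly stable} if $x\in\operatorname{supp}\nu$.
\end{definition}

Since $X$ is compact, every such sequence of chains has a subsequence with a limit distribution. Our necessary conditions assume stability along only one sequence, while the counterexamples hold along every sequence in the stated range. So the answers are the same if stability is required along all of these sequences.

\section{Stability and Equilibrium Refinements}

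\subsection{Sequential Equilibrium}

Our first result bounds the time that a finite population spends near any profile that is not a sequential equilibrium.

\begin{proposition}\label{prop:bound}
Suppose $x$ is not a sequential equilibrium. There is a constant $C$, depending only on $x$, $K$, and the game, such that for every admissible chain with direct selection, every long-run distribution $\pi$ with $T\ge m\log m$, and every $\epsilon>0$,
\[
\pi\big(\|y-x\|\le\epsilon,\ y\text{ completely mixed}\big)\le C\Big(\epsilon+\mu+\frac1m\Big)
\]
and
\[
\pi\big(\|y-x\|\le\epsilon\big)\le C\Big(\epsilon+\mu+\frac1{\mu m}\Big).
\]
\end{proposition}

At every completely mixed profile near $x$, there is an information set where some set $U$ of actions beats the rest by a fixed margin in conditional payoff, and the rest are used by a fixed share of the population. As long as this margin lasts, selection moves $y_U$ across an interval of length $\epsilon$ in $O(\epsilon)$ generations. The margin is discontinuous in the shares at the boundary of $X$, but it is Lipschitz in their logarithms, and the logarithms have bounded expected variation. Appendix \ref{app:seq} turns these observations into the bound and deduces the next result.

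\begin{proposition}\label{prop:seq}
Suppose selection is direct, and that either
\begin{enumerate}
\item[(a)] mutations are abundant and $x$ is stable, or
\item[(b)] mutations are frequent and $x$ is selected.
\end{enumerate}
Then $x$ is a sequential equilibrium. If $x$ is pure, it is also an extensive-form trembling-hand perfect equilibrium.
\end{proposition}

\subsection{Subgame Perfection}

When $\mu m$ is bounded, off-path information sets can be entirely unreached for a positive fraction of the time. When selection works by imitation, a better action need not spread at a rate bounded away from zero. The next result covers these cases.

\begin{proposition}\label{prop:spe}
Suppose mutations are frequent.
\begin{enumerate}
\item[(a)] Every selected profile is subgame perfect.
\item[(b)] If selection is direct, every stable profile is subgame perfect.
\end{enumerate}
\end{proposition}

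Part (a) holds because the logarithm of the share of an action that is almost always better would otherwise have positive drift. Part (b) uses the fact that play in an unreached subgame is nearly frozen. The subgame can become unreached only a bounded number of times per generation on average, so it cannot often freeze near a profile that it passes quickly when it is reached. The proof is in Appendix \ref{app:spe}. Claim \ref{claim:cycle} shows that part (b) extends neither to imitation nor to weak stability.

\subsection{A Sufficient Condition for Selection}

Stable profiles need not exist: by Claim \ref{claim:cycle}(a) and Proposition \ref{prop:spe}(b), the invariant distributions of the basic rule yield none in the game of Section \ref{sec:cycle}. The following procedure identifies games where a profile is selected.

\begin{definition}
Sets $A=A^0\supseteq A^1\supseteq\cdots$, each of which meets every $A_h$, form a \textbf{reduction sequence} if the following holds for every $j$ and $h$. Whenever $(x,p)$ is consistent and $x$ uses only actions in $A^j$,
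\[
v_h(b|x,p)>v_h(a|x,p)\quad\text{for all }b\in A_h\cap A^{j+1}\text{ and }a\in A_h\setminus A^{j+1}.
\]
\end{definition}

\begin{proposition}\label{prop:reduction}
Suppose mutations are frequent. For any reduction sequence, every weakly stable profile uses only actions in $\bigcap_jA^j$.
\end{proposition}

In a generic game of perfect information, let $A^j$ keep only the backward induction action at each node from which at most $j$ decisions remain. This recovers Hart's theorem. It also shows that the theorem holds for time averages from any initial state, once the number of generations is large compared with $\log m$. In the finitely repeated prisoner's dilemma, let $A^j$ keep only defection in the last $j$ rounds. Then defection at every information set is selected.

\section{Conclusion}

Mutation and selection can supply both parts of a sequential equilibrium. Mutants in separate populations generate consistent beliefs, and the limit on how fast mutants disappear makes these beliefs last long enough for behavior to respond. What evolution does not guarantee is that play settles down. When it cycles in a subgame, even the path of play can differ from that of every subgame-perfect equilibrium.

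Our results answer the question of subgame perfection for all three notions of stability under Hart's assumption on mutations. They also show that this assumption cannot be relaxed by any power of $m$. We have not determined what happens when $\mu m$ tends to zero more slowly than every power of $m$. Nor have we characterized which sequential equilibria are stable in a given game.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Clark, D., D. Fudenberg, and K. He (2022). ``Observability, Dominance, and Induction in Learning Models.'' arXiv:2201.00776.

Fudenberg, D. and K. He (2026). ``Off-Path Experimentation and Equilibrium Selection.'' arXiv:2612.39646.

Gaunersdorfer, A. and J. Hofbauer (1995). ``Fictitious Play, Shapley Polygons, and the Replicator Equation.'' \emph{Games and Economic Behavior}, 11, 279--303.

Gorodeisky, Z. (2006). ``Evolutionary Stability for Large Populations and Backward Induction.'' \emph{Mathematics of Operations Research}, 31, 369--380.

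Groes, E., H. J. Jacobsen, and B. Sloth (1999). ``Adaptive Learning in Extensive Form Games and Sequential Equilibrium.'' \emph{Economic Theory}, 13, 125--142.

Hart, S. (2002). ``Evolutionary Dynamics and Backward Induction.'' \emph{Games and Economic Behavior}, 41, 227--264.

Hendon, E., H. J. Jacobsen, and B. Sloth (1996a). ``Fictitious Play in Extensive Form Games.'' \emph{Games and Economic Behavior}, 15, 177--202.

Hendon, E., H. J. Jacobsen, and B. Sloth (1996b). ``The One-Shot-Deviation Principle for Sequential Rationality.'' \emph{Games and Economic Behavior}, 12, 274--282.

Jordan, J. S. (1993). ``Three Problems in Learning Mixed-Strategy Nash Equilibria.'' \emph{Games and Economic Behavior}, 5, 368--386.

Kreps, D. M. and R. Wilson (1982). ``Sequential Equilibria.'' \emph{Econometrica}, 50, 863--894.

Kuzmics, C. (2004). ``Stochastic Evolutionary Stability in Extensive Form Games of Perfect Information.'' \emph{Games and Economic Behavior}, 48, 321--336.

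Kuzmics, C. (2011). ``On the Elimination of Dominated Strategies in Stochastic Models of Evolution with Large Populations.'' \emph{Games and Economic Behavior}, 72, 452--466.

N\"oldeke, G. and L. Samuelson (1993). ``An Evolutionary Analysis of Backward and Forward Induction.'' \emph{Games and Economic Behavior}, 5, 425--454.

Selten, R. (1975). ``Reexamination of the Perfectness Concept for Equilibrium Points in Extensive Games.'' \emph{International Journal of Game Theory}, 4, 25--55.

Wexler, T. (2005). ``Evolutionary Dynamics for Large Populations in Games with Multiple Backward Induction Equilibria.'' Center for Rationality Discussion Paper 402.

Xu, Z. (2013). ``Stochastic Stability in Finite Extensive-Form Games of Perfect Information.'' Stockholm School of Economics Working Paper 743.

\endgroup

\newpage
\appendix
\begin{center}{\LARGE Appendix}\end{center}

\section{Omitted Proofs}

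Unless stated otherwise, the chain starts from the long-run distribution under discussion, and a prime denotes the value one period later. The letters $C$ and $c$ denote positive constants that do not depend on $\mu$, $m$, $T$, or $\epsilon$, and that may change from line to line. We often omit the index $n$.

\subsection{Preliminary Lemmas}

Let $H(j)=\sum_{i=1}^j1/i$, with $H(0)=0$. This is a version of the logarithm that is finite at zero. Measure the size of a one-period transition by
\[
D=\sum_{a\in A}\big|H(N_a')-H(N_a)\big|.
\]
Each count changes by at most one. So $\|y'-y\|\le D$, and $D\ge1$ whenever an action appears or disappears. Also, $\log(1+1/j)\le2/(j+1)$ for $j\ge1$, so when $y$ and $y'$ are both completely mixed,
\begin{equation}\label{eq:log}
\sum_a|\log y_a'-\log y_a|\le2D.
\end{equation}

\begin{lemma}\label{lem:variation}
For any admissible chain and $T\ge m\log m$, we have $\E D\le C/m$ and $\pi(y\text{ is not completely mixed})\le C/(\mu m)$.
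\end{lemma}

\begin{proof}
The count $N_a$ falls with conditional probability at most $K|A|N_a/m$, and a fall lowers $H(N_a)$ by $1/N_a$. So the negative part of $H(N_a')-H(N_a)$ has expectation at most $K|A|/m$. By (\ref{eq:balance}), the expected net change is at most $H(m)/T\le2/m$. The absolute change is the net change plus twice the negative part, which gives the first bound. An absent action appears with probability at least $\mu/K$, and then $D\ge1$. So the first bound implies the second.
\end{proof}

Call a nonempty $U\subseteq A_h$ \emph{superior} at $y$ if each action in $U$ is better at $y$ than each action in $A_h\setminus U$.

\begin{lemma}\label{lem:passage}
Suppose selection is direct and $T\ge m\log m$. Let $\phi:X\to[0,1]$ vanish wherever $U$ is not superior, and suppose $|\phi(y')-\phi(y)|\le LD$ across every one-period transition. Then for every interval $I=[s,s+\epsilon]$,
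\[
\E\big[\phi(y)\,(1-y_U)\,\mathbf 1\{y_U\in I\}\big]\le C(1+L)\Big(\epsilon+\mu+\frac1m\Big),
\]
where $C$ depends only on $K$ and $|A|$.
\end{lemma}

\begin{proof}
Let $\psi(y)=\min\{(y_U-s)^+,\epsilon+1/m\}$. We have
\[
\phi'\psi'-\phi\psi=\phi\,(\psi'-\psi)+\psi'(\phi'-\phi).
\]
Applying (\ref{eq:balance}) to $\phi\psi$ and using Lemma \ref{lem:variation},
\[
\E[\phi\,(\psi'-\psi)]\le\Big(\epsilon+\frac1m\Big)\Big(\frac1T+L\,\E D\Big)\le\frac{C(1+L)}{m}\Big(\epsilon+\frac1m\Big).
\]

Now consider a state with $\phi>0$. A switch out of $U$ is a switch to a worse action, so it has probability at most $C\mu$, and it lowers $\psi$ by at most $1/m$. A switch into $U$ has probability at least $(1-y_U)/K$. It never lowers $\psi$, and it raises $\psi$ by $1/m$ if $y_U\in I$. Hence
\[
\E[\phi\,(\psi'-\psi)]\ge\frac1{Km}\,\E\big[\phi\,(1-y_U)\,\mathbf 1\{y_U\in I\}\big]-\frac{C\mu}{m}.
\]
Combining the two inequalities proves the lemma.
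\end{proof}

The next three lemmas concern a sequence of admissible chains with frequent mutations and limit distribution $\nu$. They do not assume direct selection. Fix $\delta>0$ such that $\mu m\ge\delta$ for large $n$. From any state, the probability that some present action disappears in one period is at most $c_1/m$, where $c_1=K|A|^2$.

\begin{lemma}\label{lem:presence}
For each $\eta>0$ there is $\rho>0$ such that, for large $n$ and from every initial state, the profile after $\lfloor\eta m\rfloor$ periods is completely mixed with probability at least $\rho$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of absent actions. It rises with probability at most $c_1/m$. If $Z>0$, take an absent $b\in A_h$ and a most common $a\in A_h$, so that $N_a\ge m/|A|\ge2$. A switch from $a$ to $b$ has probability at least $\mu/(K|A|)$. Populations move independently, so for large $n$, with probability at least $c_2/m$ this switch occurs and no action disappears, where $c_2=\delta/(2K|A|)$.

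Using auxiliary randomization, we can therefore label each period \emph{good} with conditional probability exactly $c_2/m$, \emph{bad} with conditional probability exactly $c_1/m$, and \emph{neutral} otherwise. We do this so that $Z$ rises only in bad periods, and in good periods $Z$ either falls or remains at zero. The labels are i.i.d. If the first $\lfloor\eta m\rfloor$ periods include at least $|A|$ good ones and no bad one, then $Z=0$ at the end. The probability of this event converges to $e^{-c_1\eta}\Pr(\mathrm{Poisson}(c_2\eta)\ge|A|)>0$.
\end{proof}

Given a subgame, write $\bar y$ for the restriction of $y$ to its information sets. Call the subgame \emph{open} if all of the players' actions on the path to its root are present, and \emph{closed} otherwise.

\begin{lemma}\label{lem:frozen}
If $\lim_{\epsilon\to0}\limsup_n\pi_n(\text{open},\ \|\bar y-\bar x\|\le\epsilon)=0$, then $\nu(\bar y=\bar x)=0$.
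\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and a positive integer $j$, and run the chain for $jm$ periods. By Lemma \ref{lem:presence} with $\eta=1$, the subgame is closed throughout with probability at most $(1-\rho)^j$. While it is closed, none of its actions is better than another. So the expected total movement of $\bar y$ in periods that begin with the subgame closed is at most $Cj\mu$, which tends to zero.

Suppose $\|\bar y-\bar x\|<\epsilon/2$ at time $jm$. Outside an event of probability $(1-\rho)^j+o(1)$, there is a last time $s\le jm$ at which the subgame is open, and $\|\bar y-\bar x\|\le\epsilon$ at that time. Either $s=jm$, or an action disappears between $s$ and $s+1$, which has conditional probability at most $c_1/m$. Summing over $s$ and using (\ref{eq:balance}) with $jm/T\to0$ gives
\[
\pi_n(\|\bar y-\bar x\|<\epsilon/2)\le(1+c_1j)\,\pi_n(\text{open},\ \|\bar y-\bar x\|\le\epsilon)+(1-\rho)^j+o(1).
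\]
The limit inferior of the left side is at least $\nu(\bar y=\bar x)$. Let $n\to\infty$, then $\epsilon\to0$, and then $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $U\subseteq A_h$ be nonempty. Suppose $v_h(b|x,p)>v_h(a|x,p)$ for all $b\in U$, all $a\in A_h\setminus U$, and all consistent $(x,p)$ with $x\in\operatorname{supp}\nu$. Then $x_U=1$ for all $x\in\operatorname{supp}\nu$.
\end{lemma}

\begin{proof}
The set of consistent assessments is compact, so the same inequalities hold for all consistent $(y,p)$ with $y$ in some open neighborhood $W$ of $\operatorname{supp}\nu$. We have $\pi_n(W)\to1$. If $r_h(y)>0$, the Bayesian belief at $h$ is part of a consistent assessment for $y$. So by (\ref{eq:conditional}), at each $y\in W$ either $U$ is superior or $h$ is unreached.

Let $N=my_U$. This count falls with probability at most $C\mu N/m$ on $W$, and at most $CN/m$ elsewhere. The expected negative part of the change in $H(N)$ is therefore at most $C(\mu+\pi_n(X\setminus W))/m=o(1/m)$. By (\ref{eq:balance}), the expected net change is at most $H(m)/T=o(1/m)$. So the expected positive part is $o(1/m)$ as well.

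At a completely mixed $y\in W$, the count $N$ is at least $1$ and rises with probability at least $y_U(1-y_U)/K$. A rise increases $H(N)$ by at least $1/(2N)$, so the conditional expected gain is at least $(1-y_U)/(2Km)$. It follows that
\begin{equation}\label{eq:growth}
\E\big[(1-y_U)\,\mathbf 1\{y\text{ completely mixed}\}\big]\to0.
\end{equation}

Fix $\eta>0$. If $1-y_U>2\eta$ initially, then after $\lfloor\eta m\rfloor$ periods we still have $1-y_U>\eta$. By Lemma \ref{lem:presence}, the profile is then completely mixed with probability at least $\rho$. So (\ref{eq:balance}) and (\ref{eq:growth}) give $\rho\eta\,\pi_n(1-y_U>2\eta)\to0$. Since $\eta$ is arbitrary, $\nu(y_U=1)=1$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:bound} and \ref{prop:seq}}\label{app:seq}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Rescale payoffs to lie in $[0,1]$. For each $h$, each nonempty proper subset $U$ of $A_h$, and completely mixed $y$, let
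\[
\phi_U(y)=\Big(\min_{b\in U,\ a\in A_h\setminus U}\big[v_h(b|y,p^y)-v_h(a|y,p^y)\big]\Big)^+.
\]
Set $\phi_U(y)=0$ if $y$ is not completely mixed. By (\ref{eq:conditional}), $U$ is superior wherever $\phi_U>0$.

We first check that Lemma \ref{lem:passage} applies with $L=8$. If neither of $y,y'$ is completely mixed there is nothing to show, and if exactly one is, then $D\ge1$. Suppose both are. No path meets an information set twice, so $v_h(a|y,p^y)$ is a ratio of two nonnegative linear combinations of products of distinct coordinates of $y$. By (\ref{eq:log}), each product changes by a factor in $[e^{-2D},e^{2D}]$. The ratio thus changes by a factor in $[e^{-4D},e^{4D}]$. Since it lies in $[0,1]$ before and after the transition, it changes by at most $1-e^{-4D}\le4D$. Hence $|\phi_U(y')-\phi_U(y)|\le8D$.

Next, there are $\epsilon_0,\kappa>0$ such that every completely mixed $y$ with $\|y-x\|\le\epsilon_0$ satisfies
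\begin{equation}\label{eq:margin}
\sum_h\ \sum_{\emptyset\ne U\subsetneq A_h}\phi_U(y)(1-y_U)\ge\kappa.
\end{equation}
Otherwise there are completely mixed $y^j\to x$ along which the sum tends to zero. Along a subsequence $p^{y^j}\to p$, and $(x,p)$ is consistent. Because $x$ is not a sequential equilibrium, there is an $h$ where the set $U$ of maximizers of $v_h(\cdot|x,p)$ has $x_U<1$. The term for this $U$ has a strictly positive limit, a contradiction.

For $\epsilon\le\epsilon_0$, apply Lemma \ref{lem:passage} to each $\phi_U$ with $I=[x_U-|A|\epsilon,\ x_U+|A|\epsilon]$, and add the results. By (\ref{eq:margin}),
\[
\kappa\,\pi\big(\|y-x\|\le\epsilon,\ y\text{ completely mixed}\big)\le C(\epsilon+\mu+1/m).
\]
For $\epsilon>\epsilon_0$ the first bound in the proposition holds as soon as $C\ge1/\epsilon_0$. The second bound follows from the first and Lemma \ref{lem:variation}.
\end{proof}

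\begin{proof}[Proof of Proposition \ref{prop:seq}]
In either case there is $\rho>0$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:mass}
\liminf_n\pi_n\big(\|y-x\|\le\epsilon,\ y\text{ completely mixed}\big)\ge\rho.
\end{equation}
In case (a), Lemma \ref{lem:variation} shows that $y$ is completely mixed with probability tending to one, so we can take $\rho=\nu(\{x\})$. In case (b), $\pi_n(\|y-x\|\le\epsilon)\to1$, and (\ref{eq:mass}) follows from (\ref{eq:balance}) and Lemma \ref{lem:presence} with $\eta=1$. If $x$ were not a sequential equilibrium, Proposition \ref{prop:bound} would give $\rho\le C\epsilon$ for all $\epsilon>0$, which is impossible.

Now let $x$ be pure, and let $a$ be its action at $h$. For $1/m\le\epsilon\le1/2$, put $f(y)=(y_a-1+2\epsilon)^+$. This function can rise only when $y_a\ge1-3\epsilon$. It then rises with probability at most $3K\epsilon$, and by at most $1/m$. If $y_a\ge1-\epsilon$ and some action is better than $a$, it falls by $1/m$ with probability at least $1/(2K)$. By (\ref{eq:balance}) its expected change is at least $-2\epsilon/T$, so for large $n$,
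\[
\pi_n\big(y_a\ge1-\epsilon,\ \text{some action is better than }a\big)\le C\epsilon.
\]
Sum over $h$ and compare with (\ref{eq:mass}). For every small $\epsilon$, there is a completely mixed $y$ within $\epsilon$ of $x$ against which each action of $x$ is a best reply. So $x$ is a best reply in the agent normal form to a sequence of completely mixed profiles converging to $x$. This is Selten's (1975) characterization of perfect equilibrium.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:spe} and \ref{prop:reduction}}\label{app:spe}

\begin{proof}[Proof of Proposition \ref{prop:spe}]
Suppose $x$ is not subgame perfect. Then some subgame contains an information set $h$ that $x$ reaches with positive probability from the root of the subgame, and where the set $U$ of best actions has $x_U<1$.

(a) In every consistent $(x,p)$, the belief at $h$ is the conditional distribution computed from the root of the subgame. If $\nu(\{x\})=1$, Lemma \ref{lem:growth} therefore gives $x_U=1$, a contradiction.

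(b) By continuity, there is $\epsilon_0>0$ such that $U$ is superior whenever the subgame is open and $\|\bar y-\bar x\|<\epsilon_0$. Let
\[
\phi(y)=\mathbf 1\{\text{open}\}\,\big(1-\|\bar y-\bar x\|/\epsilon_0\big)^+.
\]
The first factor changes only if $D\ge1$, and the second changes by at most $D/\epsilon_0$. So Lemma \ref{lem:passage} applies with $L=1+1/\epsilon_0$. For small $\epsilon$, on the event that the subgame is open and $\|\bar y-\bar x\|\le\epsilon$, we have $\phi\,(1-y_U)\ge(1-x_U)/4$ and $|y_U-x_U|\le|A|\epsilon$. This event thus has probability at most $C(\epsilon+\mu+1/m)$. Lemma \ref{lem:frozen} gives $\nu(\bar y=\bar x)=0$, so $x$ is not stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Suppose every profile in $\operatorname{supp}\nu$ uses only actions in $A^j$, as is true for $j=0$. Applying Lemma \ref{lem:growth} at each $h$ with $U=A_h\cap A^{j+1}$ gives the same statement for $j+1$.
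\end{proof}

\subsection{Proof of Claim \ref{claim:cycle}}\label{app:cycle}

Under either rule the chain is irreducible, so its invariant distribution is unique. The subgame is open when some member of population $0$ uses \textbf{In}.

For $j\ge1$, let $E_j$ be the event that some member of population $0$ mutates to \textbf{In} during the first $m$ periods and is not drawn again through period $(j+1)m$. Its probability is at least
\[
\big(1-(1-\mu/2)^m\big)(1-1/m)^{(j+1)m},
\]
which exceeds some $\rho_j>0$ for large $n$. This event depends only on the random draws for population $0$, and it implies that the subgame is open in periods $m+1,\dots,(j+1)m$.

\medskip
\noindent\emph{Step 1: Limit paths.}
When the subgame is open and $w_{i+1}\ne0$, the expected change in $w_i$ is $(\sigma/m)F(w_i,\sgn w_{i+1})+O(\mu/m)$, where
\[
F(w,s)=-s-w\quad\text{(basic rule)},\qquad F(w,s)=-s(1-w^2)/2\quad\text{(imitation)}.
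\]
In all other states it is $O(\mu/m)$.

Run the chain from its invariant distribution and let each period last $\sigma/m$ units of time. Let $w^n(\tau)$ be the linearly interpolated path, and let $\ell^n(\tau)$ be the time up to $\tau$ spent in periods that begin with the subgame open. These paths are uniformly Lipschitz, so their laws are tight. The martingale part of $w^n$ has variance $O(1/m)$ on bounded intervals, so by Doob's inequality it vanishes locally uniformly in probability.

Pass to a subsequence and use the Skorokhod representation to obtain a locally uniform limit $(w,\ell)$. The process $w$ is stationary, and $w(0)$ has the law induced by $\nu$. Passing to the limit in the predictable parts, we obtain
\[
dw_i=F(w_i,\sgn w_{i+1})\,d\ell\quad\text{on every interval where }w_{i+1}\ne0,
\]
and $|dw_i|\le\max_{s=\pm1}|F(w_i,s)|\,d\ell$ everywhere.

The translates of $E_1$ to successive blocks of $2m$ periods are independent. So $\ell^n(2j\sigma)/\sigma$ stochastically dominates a Binomial$(j,\rho_1)$ variable, and hence $\ell(\tau)\to\infty$ almost surely. We may therefore study the long-run behavior of each path using $\ell$ as the time variable.

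\medskip
\noindent\emph{Step 2: Where the limit paths go.}
Under imitation, suppose for now that $w(0)\in(-1,1)^3$, and let $\hat w_i=\log\frac{1+w_i}{1-w_i}$. Then $\hat w_i$ has speed at most $1$, and has velocity $-\sgn w_{i+1}$ when $w_{i+1}\ne0$.

Call an open orthant \emph{mixed} if its three signs are not all equal. If $w$ has both a zero and a nonzero coordinate, choose $i$ with $w_i=0\ne w_{i+1}$. Then $w_i$ immediately takes the sign opposite to that of $w_{i+1}$, and $w_{i-1}$, if zero, moves off zero. So the path enters a mixed orthant. In the two other open orthants, every $|w_i|$ (under imitation, every $|\hat w_i|$) falls at rate at least $1$. Thus a path that never enters a mixed orthant reaches $0$ and stays there.

In a mixed orthant, exactly one $w_i$ has the same sign as $w_{i+1}$. Let $(d_1,d_2,d_3)=(|w_i|,|w_{i+1}|,|w_{i+2}|)$. Then $d_1$ falls while $d_2$ and $d_3$ move toward $1$. When $d_1$ reaches zero, $w_i$ changes sign because $w_{i+1}\ne0$. The path enters the next mixed orthant, with new triple $(d_3,0,d_2)$.

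Under the basic rule, $\dot d_1=-1-d_1$, $\dot d_2=1-d_2$, and $\dot d_3=1-d_3$, so the path is straight within each orthant. Starting from $(d_1,0,d_3)$, it crosses the orthant in time $\log(1+d_1)$, and the next triple is
\[
\Big(\frac{d_1+d_3}{1+d_1},\ 0,\ \frac{d_1}{1+d_1}\Big).
\]
The ratio $t=d_3/d_1$ is mapped to $1/(1+t)$, so it converges to $\lambda$. The reciprocal $1/d_1$ is mapped to $(1+1/d_1)/(1+t)$, so it converges to $1/\lambda$. Hence $(d_1,d_3)\to(\lambda,\lambda^2)$. The path converges to $\Gamma$ and accumulates at every point of $\Gamma$. The distance from $w(\tau)$ to $\Gamma\cup\{0\}$ thus tends to zero on every path, and its law does not depend on $\tau$. So $w(0)\in\Gamma\cup\{0\}$ almost surely.

Under imitation, define the triple from $\hat w$ instead. Then $(d_1,0,d_3)$ leads in time $d_1$ to $(d_1+d_3,0,d_1)$, and $\sum_i|\hat w_i|$ grows at rate $1$ forever. So an interior path either reaches $0$ and stays there or approaches the boundary of the cube. On a path that starts on the boundary, some $w_i$ remains at $\pm1$. Then $w_{i-1}$ converges to $\pm1$, and so in turn does $w_{i-2}$. By stationarity, $w$ almost surely lies in the union of the boundary and $\{0\}$ at all times. By continuity it then either stays at $0$ or converges to a vertex. Using stationarity again, $w(0)$ is almost surely $0$ or a vertex.

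\medskip
\noindent\emph{Step 3: There is no mass at $w=0$.}
First consider the chain for populations $1$, $2$, and $3$ when the subgame is always open. We show that it leaves $\{\|w\|\le1/10\}$ in expected time $O(m)$.

Let $z=mw/2$, whose coordinates are all integers or all half-integers and move in steps of size $1$. Let $\beta=\sigma/2$ under the basic rule and $\beta=\sigma/4$ under imitation. In this region, selection moves $z_i$ one step in direction $-\sgn z_{i+1}$ with probability between $0.9\beta$ and $1.1\beta\le0.55$, and does not move it if $z_{i+1}=0$. Define:
\begin{itemize}
\item $M(z)=\min_i|z_i|$ if the coordinates are all positive or all negative, and $M(z)=0$ otherwise;
\item $J_1(z)=0$ if $z$ has both a positive and a negative coordinate, and $J_1(z)=1$ otherwise;
\item $J_2(z)=1$ if the coordinates are all positive, all negative, or all zero, and $J_2(z)=0$ otherwise.
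\end{itemize}

Selection never raises any of these functions. If $J_1=0$, some positive coordinate has a nonpositive successor and so stays positive, and likewise some negative coordinate stays negative. If $J_1=1$ and $J_2=0$, say with $z\ge0$, some positive coordinate has successor zero and does not move, while no zero coordinate can become positive. In both cases $J_2$ and $M$ stay at zero. If all coordinates have the same strict sign, selection moves them toward zero, and it can reverse all three signs only when each $|z_i|=1/2$, which leaves $M$ unchanged. At $z=0$ there is no selection.

Let $G_0=\sum_i|z_i|-50(M+J_1)$. Consider its expected change at $z\ne0$ when mutations are replaced by no change.
\begin{itemize}
\item If $J_1=0$, two coordinates are pushed away from zero and at most one is pushed toward it. The expected change is at least $1.8\beta-1.1\beta=0.7\beta$.
\item If $J_1=1$, there is a coordinate that lowers $M+J_1$ by at least $1/2$ when it alone moves. If $M>0$, take one with the smallest absolute value. Otherwise take a zero coordinate with a nonzero successor. The expected change is at least $25(0.9\beta)(0.45)^2-3.3\beta\ge0.7\beta$.
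\end{itemize}

Now restore mutations and let
\[
G=G_0-\frac{\beta}{6\mu}J_2.
\]
A mutation occurs with probability at most $3\mu$, and $G_0$ has bounded increments. So at $z\ne0$ the expected change in $G$ is at least $0.7\beta-0.5\beta-O(\mu)$. At $z=0$ only mutations act. For small $\mu$, exactly one coordinate moves with probability at least $\mu$, which makes $J_2=0$, so the expected change is at least $\beta/6-O(\mu)$.

Thus for large $n$, $G$ has drift at least $\beta/7$ throughout the region. Its range is $O(m+1/\mu)=O(m)$. By optional stopping, there is an integer $j$, independent of $n$, such that the expected exit time from any state is at most $jm/2$. By Markov's inequality, exit occurs within $jm$ periods with probability at least $1/2$.

Return to the full chain. The event $E_j$ is independent of the draws for populations $1$, $2$, and $3$. So from any state with $\|w\|<1/20$, with probability at least $\rho_j/2$ the norm exceeds $1/10$ within $(j+1)m$ periods. On the way, the chain spends at least $m/40-1$ periods in the closed set $B=\{1/20\le\|w\|\le1/10\}$. By stationarity,
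\[
\pi_n(\|w\|<1/20)\,\frac{\rho_j}{2}\Big(\frac m{40}-1\Big)\le\big((j+1)m+1\big)\,\pi_n(B).
\]
Every point of $\Gamma$ has norm at least $\lambda^2>1/10$. So Step 2 gives $\nu(B)=0$ under either rule, and $\pi_n(B)\to0$. Hence $\nu(w=0)=0$.

\medskip
\noindent\emph{Step 4: The limit distribution in the subgame.}
Under the basic rule, the limit path now almost surely accumulates at every point of $\Gamma$. If an open set meeting $\Gamma$ had probability zero, the path would avoid it at all rational times, and hence at all times. So the support of $w(0)$ is exactly $\Gamma$.

Under imitation, we must exclude the vertices $\pm(1,1,1)$. Let $N$ be the total number of individuals who use $-$, and let $f=H(\min\{N,\lfloor m/4\rfloor\})$. If $N<m/2$, then every $w_i$ is positive and selection cannot lower $N$. If $N\ge m/2$ and $m$ is large, $f$ cannot change in one period. So $f$ falls only when a user of $-$ mutates. This has probability at most $\mu N/m$ and costs at most $C/N$, so the expected loss is at most $C\mu/m$.

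Suppose the subgame is open and $N<\lfloor m/4\rfloor$. With probability at least
\[
\frac34\Big(\frac{\sigma N}{3m}+\frac\mu2\Big)(1-\mu)^2\ge\frac{c(N+1)}m,
\]
the population with the most users of $-$ gains one and the other two have no mutation. Then $f$ rises by at least $1/(N+1)$. By invariance, $\pi_n(\text{open},\ N<\lfloor m/4\rfloor)\le C\mu$, and Lemma \ref{lem:frozen} shows that $(1,1,1)$ has no mass.

The chain is symmetric under reversing all three signs and under cyclic permutations of players $1$, $2$, and $3$. Its unique invariant distribution shares these symmetries. So $(-1,-1,-1)$ has no mass, and each of the other six vertices has mass $1/6$.

\medskip
\noindent\emph{Step 5: P0 stays out.}
Let $S=w_1w_2+w_2w_3+w_3w_1$. The three actions agree with probability $(1+S)/4$, so \textbf{In} pays $(1+9S)/4$. At the six vertices in part (b), $S=-1$.

On the edge $w=(1-t)(\lambda,0,-\lambda^2)+t(0,\lambda^2,-\lambda)$ of $\Gamma$, we have $w_1w_2\le\lambda^3/4$. The numbers $-w_3$ and $w_1+w_2$ lie in $[\lambda^2,\lambda]$ and sum to $\lambda+\lambda^2$, so their product is at least $\lambda^3$. Hence $S\le-\frac34\lambda^3<-\frac19$ on this edge, and by symmetry on all of $\Gamma$.

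So \textbf{Out} is strictly better than \textbf{In} on the support of $\nu$, and Lemma \ref{lem:growth} shows that P0 plays \textbf{Out} there. The other players are then unreached, so all of these profiles are Nash equilibria. \qed

\subsection{Proof of Claim \ref{claim:gates}}\label{app:gates}

For each gatekeeper, \textbf{Out} is better than \textbf{In} at every state. The gatekeeper populations therefore evolve as independent irreducible and aperiodic chains, and they are independent under the invariant distribution. The share $s$ of \textbf{In} in one of them has expected change $(\mu(1/2-s)-\sigma s)/m$, so
\[
\E s=\frac{\mu}{2(\mu+\sigma)}\to0.
\]
By Markov's inequality, \textbf{In} is present in that population with probability at most $\mu m/(2\sigma)$. So the last player's subgame is open with probability at most $(\mu m/2\sigma)^k$.

Let $\zeta$ be the share of \textbf{Good} minus $1/2$. Mutation contributes $-2\mu\zeta^2/m+\mu/(2m^2)$ to the expected change in $\zeta^2$. Selection contributes at most $1/m$ when the subgame is open, and nothing otherwise. By invariance,
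\[
\E\zeta^2\le\frac1{4m}+\frac1{2\mu}\Big(\frac{\mu m}{2\sigma}\Big)^k\le\frac1{4m}+Cm^{1-\theta(k-1)}.
\]
Since $\theta(k-1)>1$, the right side tends to zero. \qed

\end{document}
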